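# Instance-Optimal Identification for $\mathcal H_\infty$ Control

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, plant by plant, how many noisy input/output experiments are needed to find a controller that meets an $\mathcal H_\infty$ specification. Divide the frequency axis into bands whose width is about the reciprocal of the plant's memory. In each band, a controller tolerates a certain amount of model error. The sample complexity is governed by the sum of the inverse squares of these tolerances, minimized over controllers. We show that every reliable learner pays this price, even one tailored to the plant. We also give one learner that achieves it, up to a logarithmic factor, without knowing the plant. It alternates between convex synthesis and experiment redesign for polylogarithmically many rounds. The results cover stable multivariable plants and all four-block specifications with invertible weights. They have no plant-dependent constants or burn-in time. Finally, we show that inputs fixed in advance can lose a factor proportional to the plant's memory.

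## 1 Introduction

A model used for feedback design need not be equally accurate at all frequencies. Practitioners concentrate their measurements near crossover and accept large errors elsewhere. However, the frequencies that matter depend on the controller, which depends on the plant being measured. This circularity has been a central difficulty in identification for control [9].

Tu, Boczar, Packard and Recht [18] asked how accurately a system has to be identified before it can be controlled. They bounded the cost of fitting a finite impulse response (FIR) model with uniformly small error, and left end-to-end guarantees open. Such guarantees have since been derived from uniform error bounds [2]. They give a sufficient number of experiments, but not the number that a particular plant and specification require.

We determine that number. The answer is a functional of the robust performance curve familiar from $\mu$-analysis. Our lower bound shows that any reliable learner can be converted into a robust controller whose tolerances pay for the experiments the learner omitted. Our upper bound shows that the circularity above costs at most a logarithmic factor.

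### 1.1 A sample complexity bound for $\mathcal H_\infty$ control

Let $G$ have $q$ inputs, $p$ outputs and frequency response $G(\omega)=\sum_{t\ge0}g_te^{-j\omega t}$. As in the lower bound of [18], we allow complex coefficients and signals. Section 4.6 treats real ones. The only prior knowledge is that $G$ lies in
$$\mathcal G(r,\tau)=\Big\{G:\ \sum_{t\ge r}\|g_t\|\le\tau\Big\}.$$
An experiment applies an input $u$ to the plant at rest and returns
$$y_t=(g*u)_t+\sigma\mathsf n_t,\qquad 0\le t<2r, \tag{1.1}$$
where the $\mathsf n_t$ are independent standard complex Gaussian vectors. Inputs obey either $\sum_t\|u_t\|^2\le1$ or $\max_t\|u_t\|\le1$. The energy available per experiment is accordingly $\mathcal E=1$ or $\mathcal E=2r$.

Let $\mathcal A$ denote the stable causal transfer matrices with continuous frequency response. We write controllers in internal model form: $K=(G_0,Q_0)$, with $G_0,Q_0\in\mathcal A$, is the feedback law $u=Q_0(y-G_0u)$. It stabilizes $G$ if $I-(G-G_0)Q_0$ is invertible in $\mathcal A$. In that case $K=(G,Q)$, where $Q=Q_0(I-(G-G_0)Q_0)^{-1}$ is the Youla parameter. The specification is
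$$K\text{ stabilizes }G\quad\text{and}\quad\|W_{\rm out}TW_{\rm in}\|_\infty<1,\qquad T=\begin{bmatrix}Q\\ I+GQ\end{bmatrix}\begin{bmatrix}-G&I\end{bmatrix}. \tag{1.2}$$
Here $T$ collects the four closed-loop maps. The weights are known, continuous, invertible matrix functions of $\omega$. Put
$$\gamma=\max\{1,\ \|(W_{\rm out}W_{\rm in})^{-1}\|_\infty\}.$$
For example, $\mathcal H_\infty$ loop shaping [13] is the case $W_{\rm out}=W_{\rm in}^{-1}/\gamma$. There $1/\gamma$ is the required stability margin, however large or small the shaping filters are.

**Throughout, $c$ and $C$ are positive constants depending only on $\gamma,p,q$.** The proofs give polynomial dependence.

We say that $K$ *passes* at a matrix $g$ and frequency $\omega$ if, with $G(\omega)$ replaced by $g$, the loop is well posed and $\|W_{\rm out}TW_{\rm in}\|<1$ at that frequency.

**Definition 1.1 (Tolerance and complexity).** The *tolerance* $d_\omega(g,K)$ is the spectral-norm distance from $g$ to the nearest matrix at which $K$ does not pass. For $0\le k<2r$, let $\theta_k=\pi k/r$ and let $I_k$ be the band $|\omega-\theta_k|\le\pi/(2r)$ on the circle. Define
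$$\Gamma(G)=\inf_{K\text{ satisfying (1.2)}}\ \sum_{k=0}^{2r-1}\ \sup_{\omega\in I_k}\frac1{d_\omega(G(\omega),K)^2},\qquad m_*(G)=\frac{\sigma^2\,\Gamma(G)}{\mathcal E}.$$

The reciprocal of the tolerance is a skewed structured singular value [7]. By compactness, $\Gamma(G)$ is finite exactly when (1.2) is feasible.

A *learner* chooses inputs adaptively, possibly at random, and may stop and return a controller. It is *$\delta$-sound* if, for every $G\in\mathcal G(r,\tau)$, the probability that it returns a controller violating (1.2) is at most $\delta$.

**Theorem 1.2 (Main result, upper bound).** For every $\delta\in(0,1/2]$ there is a $\delta$-sound learner with the following property. Let $G\in\mathcal G(r,\tau)$ be feasible, with $\tau^2\Gamma(G)\le c$. With probability at least $1-\delta$, the learner returns a controller satisfying (1.2) after at most
$$C\,\big(1+m_*(G)\big)\Big(\log\frac r\delta+\log\log\big(3+m_*(G)\big)\Big)$$
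experiments. These are run in at most $C\log(2r)\log(2+m_*(G))$ batches.

The condition on $\tau$ is vacuous for FIR plants with $\tau=0$. For a feasible, exponentially stable plant it holds, with $\tau$ equal to the tail sum, once $r$ is large enough.

**Theorem 1.3 (Main result, lower bound).** Let $\delta\le c$ and $G\in\mathcal G(r,\tau)$. Suppose that a $\delta$-sound learner, run on $G$, returns a controller within $m$ experiments with probability at least $1/2$. Then
$$m\ \ge\ c\,m_*(G)\log(1/\delta).$$

This bound holds at each individual plant. It therefore applies even to a learner that has guessed $G$ correctly and only needs to verify its controller. When $\delta\le\min\{c,1/r\}$ and $m_*\ge1$, the two theorems agree up to constants and the iterated logarithm.

To interpret $\Gamma$, consider scalar loop shaping with filter $w$ and $\gamma\ge2$. Write $\mu(\omega)=\|W_{\rm out}TW_{\rm in}\|$. We will see that
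$$\frac1{d_\omega}\ \asymp\ \frac{|w|}{1+|wG|}+\frac{|w|}{(1+|wG|)^2\,(1-\mu)}. \tag{1.3}$$
The first term asks only for a coarse model. The second asks for precision where the specification is nearly tight, and is damped where the loop gain is high or the filter has rolled off.

Our last result shows that adaptivity is necessary.

**Theorem 1.4 (Main result, fixed inputs).** For every even $r$ there are $\gamma\in[2,3]$ and $2r$ scalar plants in $\mathcal G(r,0)$ with the following properties for the specification $\|T\|_\infty<\gamma$. Each plant has $m_*\le C\sigma^2r/\mathcal E$. Consider a $\delta$-sound learner, with $\delta\le1/16$, whose input sequence is fixed in advance. If on each plant it returns within $m$ experiments with probability at least $1/2$, then
$$m\ge c\,(\sigma^2r^2/\mathcal E)\log(1/\delta).$$
Here $c$ and $C$ are absolute.

## 2 Related Work

### 2.1 Non-asymptotic robust control

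Our observation model is that of [18], whose upper and lower bounds concern identification with inputs fixed beforehand. Boczar, Matni and Recht [2] turned these error bounds into performance guarantees for output feedback. Lee et al. [11] proved local minimax lower bounds for learning LQG controllers from offline data.

### 2.2 Identification for control

Bombois et al. [3] formulated the least costly experiment whose confidence region permits a prescribed robust performance. Their design relies on asymptotic confidence ellipsoids and depends on the true plant. Our $\Gamma$ is a cost of this kind, minimized also over the controller. Adaptive input design is known to approach oracle accuracy asymptotically [8]. Venkatasubramanian et al. [19] give exploration strategies that suffice for robust performance. Peregudin and Dinh [15] compare short experiments with a plant-aware benchmark for stabilization under bounded errors.

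### 2.3 Instance-optimal exploration

The closest result is that of Wagenmaker, Simchowitz and Jamieson [21]. They obtain instance-optimal exploration for systems with observed state and smooth losses such as LQR, once the horizon is large enough in terms of the system parameters. An $\mathcal H_\infty$ specification is not smooth, and our setting has output feedback and no such threshold.

In the bandit literature, Chen et al. [4] treat general problems with a unique correct answer. The characterizations for several or infinitely many correct answers [5, 16] are sharp in the limit $\delta\to0$. Our correct answers form an infinite-dimensional set, and our bounds hold at fixed $\delta$, uniformly in $r$. We know of no earlier matching instance-wise bounds for $\mathcal H_\infty$ synthesis.

### 2.4 Tools

We use the graph viewpoint of gap-metric theory [20] and the matrix Schwarz–Pick inequality. The reallocation rule is inspired by parallel packing and covering algorithms [12]. Amplitude constraints are handled by the theorem of de Leeuw, Kahane and Katznelson [6], with Nazarov's proof [14]. We also use the method of mixtures [1, 17] and a change of measure of the kind standard in bandit lower bounds [10].

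## 3 Robust Performance at a Single Frequency

Both main proofs average controllers. The tolerance is not concave in the Youla parameter, so this section constructs a concave substitute. We fix $\omega$ and suppress it.

### 3.1 A concave score

Put $W=W_{\rm in}^{-1}$, $E=\gamma W_{\rm out}W_{\rm in}$ and $\kappa=4\gamma^2$. Then $\|Eh\|\ge\|h\|$ for all $h$. Associate with a plant value $g$ and a controller the subspaces
$$\mathcal P_g=W\{(u,gu)\},\qquad\mathcal K=W\{(u,y):u=Q_0(y-G_0u)\}.$$
The matrix $WTW^{-1}$ is the projection onto $\mathcal K$ along $\mathcal P_g$. Hence $K$ passes at $g$ if and only if
$$f_g(\xi):=\gamma^2\operatorname{dist}(\xi,\mathcal P_g)^2-\|E\xi\|^2>0\qquad\text{for all }\xi\in\mathcal K\setminus\{0\}. \tag{3.1}$$

Take the QR factorization with positive diagonal, and name its blocks as follows:
$$W\begin{bmatrix}I&0\\ g&I\end{bmatrix}=U\begin{bmatrix}R^{-1}&R^{-1}M\\0&L\end{bmatrix},\qquad\ell(g):=\|M\|+\|L\|\|R\|.$$
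For $h\in\mathbb C^{q+p}$, write $U^*h=(h_1,h_2)$, $u=Rh_1$ and $\lambda=L^*h_2$. Given a radius $\rho>0$, define two norms of $h$ and their scaled product:
$$a=\|u\|+\rho\|R\|^2\|\lambda\|,\qquad b=\|\lambda\|+\rho\|L\|^2\|u\|,\qquad\Lambda_{g,\rho}(h)=\rho\,ab.$$
When $\rho\ell(g)\le1$, we have $\rho\|R\|^2b\le a$ and $\rho\|L\|^2a\le b$. Also,
$$\theta^3\Lambda_{g,\rho}\le\Lambda_{g,\theta\rho}\le\theta\Lambda_{g,\rho}\qquad(0<\theta\le1). \tag{3.2}$$

If the loop is well posed at $g$, then $\mathcal K=W\{(Qv,v+gQv)\}$ for a unique $Q$. Equivalently,
$$\mathcal K=U\operatorname{range}\begin{bmatrix}Z\\ I\end{bmatrix},\qquad Z=R^{-1}(Q+M)L^{-1}.$$
Let $\xi_h=U(Zh_2,h_2)\in\mathcal K$, and set
$$H_Q(h)=f_g(\xi_h)+\|E(h-\xi_h)\|^2=\gamma^2\|h_2\|^2+\|Eh\|^2-2\operatorname{Re}\langle Eh,E\xi_h\rangle .$$
The last expression is affine in $Q$. Therefore the *score*
$$s_{g,\rho}(K)=\min_{h\ne0}\ H_Q(h)/\Lambda_{g,\rho}(h)$$
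is concave in $Q$. It is positive exactly when $K$ passes at $g$. We set it to $-\infty$ for an ill-posed loop. Note that $H_Q=f_g$ on $\mathcal K$.

### 3.2 Changing the nominal plant

**Lemma 3.1.** If $\|g'-g\|\le\rho$ and $\rho\ell(g)\le1/4$, then
$$|f_{g'}-f_g|\le\kappa\Lambda_{g,\rho}\qquad\text{and}\qquad\Lambda_{g',\rho}\le225\,\Lambda_{g,\rho}.$$

*Proof.* Let $\Delta=g'-g$, and let primes denote quantities defined from $g'$. The orthogonal projector $\Pi$ onto $\mathcal P_g$ satisfies
$$\Pi h=W(u,gu),\qquad(I-\Pi)h=W^{-*}(-g^*\lambda,\lambda).$$
The factorization also gives
$$W(0,v)=U(R^{-1}Mv,\ Lv),\qquad W^{-*}(v,0)=U(R^*v,\ -L^{-*}M^*v).$$
Expressing $h=\Pi'h+(I-\Pi')h$ in the unprimed coordinates yields
$$u=u'+M\Delta u'-RR^*\Delta^*\lambda',\qquad\lambda=\lambda'+L^*L\Delta u'+M^*\Delta^*\lambda'.$$
Thus $\frac34\|u'\|\le\|u\|+\rho\|R\|^2\|\lambda'\|$ and $\frac34\|\lambda'\|\le\|\lambda\|+\rho\|L\|^2\|u'\|$. Substituting each inequality into the other gives
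$$\|u'\|\le2a,\qquad\|\lambda'\|\le2b.$$
Since $\Pi'-\Pi=(I-\Pi)\Pi'-\Pi(I-\Pi')$, we obtain
$$|h^*(\Pi'-\Pi)h|\le|\lambda^*\Delta u'|+|\lambda'^*\Delta u|\le4\rho ab.$$
This proves the first claim.

Maximizing $\|u'\|\le2a$ over unit $h$ gives $\|R'\|\le\frac52\|R\|$. Hence $a'\le2a+\frac{25}2\rho\|R\|^2b\le15a$. Likewise $b'\le15b$. ∎

### 3.3 Score and tolerance

We need the closed loop at a perturbed plant $g+\Delta$. It is well posed exactly when $I-\Delta Q$ is invertible. Put $D=(I-\Delta Q)^{-1}\Delta$. In the coordinates $(u,y-gu)$, the map $T$ is
$$\begin{bmatrix}Q\\ I\end{bmatrix}(I-\Delta Q)^{-1}[-\Delta\ \ I]=\begin{bmatrix}Q\\ I\end{bmatrix}\big([0\ \ I]+D[-I\ \ Q]\big).$$
Consequently,
$$\gamma W_{\rm out}TW_{\rm in}U=V\big([0\ \ I]+LDR\,[-I\ \ Z]\big),\qquad V:=EU\begin{bmatrix}Z\\ I\end{bmatrix}. \tag{3.3}$$

**Lemma 3.2.**

(a) If $\nu\ge1$, $\nu\rho\ell(g)\le1/4$ and $s_{g,\rho}(K)>\kappa\nu^3$, then $K$ passes at every $g'$ with $\|g'-g\|\le\nu\rho$.

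(b) If $K$ passes at $g$ with tolerance $d$, then $\|Q\|\le\gamma\ell(g)$ and $d\,\ell(g)\le5\gamma^2$. If also $\rho\le d$ and $\rho\ell(g)\le1/4$, then $s_{g,\rho}(K)\ge d/(7\kappa\rho)$.

(c) For $x\ge0$, put $\bar x=225x+\kappa$, $\Phi(x)=2\bar x^2+\bar x$ and $\varepsilon(x)=1/(8\bar x)$. Suppose that $\|g'-g\|\le\rho$, $\rho\ell(g)\le\varepsilon(x)$ and $s_{g',\rho}(K)\ge-x$. Then the loop is well posed at $g$, and $s_{g,\rho}(K)\ge-\Phi(x)$.

*Proof.* (a) By (3.2), $f_g>\kappa\Lambda_{g,\nu\rho}$ on $\mathcal K\setminus\{0\}$. Apply Lemma 3.1 with radius $\nu\rho$.

(b) The argument applies to every finite $d$ not exceeding the tolerance, so it also proves that the tolerance is finite.

Let $\Xi=\gamma^2I-V^*V\succ0$. Since $V^*V\succeq I+Z^*Z$, we have $\|Z\|<\gamma$. The identity $Q=RZL-M$ then gives $\|Q\|\le\gamma\ell(g)$.

Well-posedness for all $\|\Delta\|<d$ gives $d\|Q\|\le1$. Each $D$ with $\|D\|<d/2$ therefore arises from $\Delta=D(I+QD)^{-1}$, which has norm less than $d$. So (3.3) has norm at most $\gamma$ whenever $\|D\|\le d/2$. For such a $D$, set
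$$T_0=V[0\ \ I],\qquad N=\begin{bmatrix}\gamma I&T_0\\T_0^*&\gamma I\end{bmatrix},\qquad Y=\begin{bmatrix}0&VLDR[-I\ \ Z]\\0&0\end{bmatrix}.$$
Then $N\succeq\zeta Y+\bar\zeta Y^*$ for all $|\zeta|=1$. Hence $N^{-1/2}YN^{-1/2}$ has numerical radius at most $1/2$, and so has norm at most $1$.

The diagonal blocks of $N^{-1}$ are $\gamma(\gamma^2I-T_0T_0^*)^{-1}$ and $\gamma(\gamma^2I-T_0^*T_0)^{-1}$. Moreover,
$$V^*(\gamma^2I-T_0T_0^*)^{-1}V=V^*V\,\Xi^{-1}\succeq\Xi^{-1},$$
$$[-I\ \ Z](\gamma^2I-T_0^*T_0)^{-1}[-I\ \ Z]^*=\gamma^{-2}I+Z\Xi^{-1}Z^*.$$
Maximizing over $D$, we conclude that
$$\gamma\alpha_1\alpha_2d\le2,\qquad\alpha_1:=\|\Xi^{-1/2}L\|,\quad\alpha_2:=\|R(\gamma^{-2}I+Z\Xi^{-1}Z^*)^{1/2}\|. \tag{3.4}$$
Since $\|L\|\le\gamma\alpha_1$ and $\|R\|\le\gamma\alpha_2$, this gives $d\|L\|\|R\|\le2\gamma$. Using $M=RZL-Q$, we get $d\,\ell(g)\le1+2\gamma(\gamma+1)\le5\gamma^2$.

For the score, write $H=H_Q(h)\ge\|\Xi^{1/2}h_2\|^2+\|h-\xi_h\|^2$. Then
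$$\|\lambda\|\le\alpha_1\sqrt H,\qquad\|u\|\le\|RZh_2\|+\|R\|\|h-\xi_h\|\le2\gamma\alpha_2\sqrt H.$$
By (3.4) and $\rho\le d$,
$$\Lambda_{g,\rho}(h)\le2\rho\|u\|\|\lambda\|+\rho^2\|L\|^2\|u\|^2+\rho^2\|R\|^2\|\lambda\|^2\le\frac\rho d(8+16\gamma^2+4)H\le\frac{7\kappa\rho}dH.$$

(c) Write $\Lambda=\Lambda_{g,\rho}$ and $\varepsilon=\varepsilon(x)$. Lemma 3.1 gives $f_g\ge-\bar x\Lambda$ on $\mathcal K$. Since $\Lambda(\xi)\le4\varepsilon\|\xi\|^2$, we have $f_g(\xi)\ge-\|\xi\|^2/2$ there. On $\mathcal P_g$ we have $f_g(\xi)\le-\|\xi\|^2$. Thus $\mathcal K\cap\mathcal P_g=\{0\}$, and the loop is well posed.

The vector $v=h-\xi_h$ has $v_2=0$. Hence $a(v)\le\|R\|\|v\|$ and $b(v)\le\rho\|L\|^2\|R\|\|v\|$. Both $\rho\|L\|a(h)$ and $\rho\|R\|b(h)$ are at most $\sqrt{\Lambda(h)}$. The triangle inequality for $a$ and $b$ now gives
$$\Lambda(\xi_h)\le\Lambda(h)+2\sqrt{\Lambda(h)}\,\|v\|+\varepsilon^2\|v\|^2.$$
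Therefore
$$H_Q(h)\ge\|v\|^2-\bar x\Lambda(\xi_h)\ge\tfrac12\|v\|^2-2\bar x\sqrt{\Lambda(h)}\,\|v\|-\bar x\Lambda(h)\ge-\Phi(x)\Lambda(h).\qquad∎$$

**Scalar loop shaping.** With $W=\operatorname{diag}(1,w)$ and $E=I$, we have
$$|LR|=\frac{|w|}{1+|wg|^2},\qquad |M|=|wg||LR|,\qquad \Xi=\gamma^2(1-\mu^2).$$
For $\gamma\ge2$, part (b) and (3.4) give the lower bound on $1/d$ in (1.3). Lemma 3.1 and $\Lambda(\xi)\le4\rho|LR|\|\xi\|^2$ give the upper bound.

**Stability.** Suppose that $K=(G_1,Q)$, and that at every frequency the loop is well posed along the segment from $G_1(\omega)$ to $G_2(\omega)$. Then $\det(I-\theta(G_2-G_1)Q)$ has no zeros on the circle for $0\le\theta\le1$. Its winding number is therefore zero, and $K$ stabilizes $G_2$. We call this the *homotopy argument*.

## 4 Identification for Control

Section 4.1 describes how to obtain a prescribed accuracy in each band. Section 4.2 defines the learner. Sections 4.3–4.5 prove the three main results.

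### 4.1 A concentration result for shaped experiments

An *allocation* is a vector $z\in(0,\infty)^{2r}$ with $\sum_kz_k\le2$.

**Lemma 4.1.** There is a constant $C_0$ with the following property. Fix $\delta\le1/2$ and a positive $\eta\ge C_0\tau$. Suppose that allocations $z^0\le z^1\le\dots\le z^n$ are requested adaptively, starting from $z^0_k=1/(2r)$. Each request can be answered, after one batch of experiments, with a length-$r$ FIR estimate $\widehat G^i$. With probability at least $1-\delta$,
$$\|\widehat G^i(\omega)-G(\omega)\|\le\tfrac12\rho^i_k,\qquad\rho_k^i:=\eta/\sqrt{z^i_k},\qquad\text{for all }i,\ k,\ \omega\in I_k. \tag{4.1}$$
The total number of experiments is at most $C\big(n+1+\sigma^2\log(r/\delta)/(\mathcal E\eta^2)\big)$.

The proof is in Appendix A.

### 4.2 Experiment design

Fix the following constants, in order:
$$\kappa_1=\Phi(0),\qquad\kappa_2=\Phi(\kappa_1),\qquad\nu=1+7\kappa\kappa_2,\qquad B=5\kappa\nu^3,$$
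$$\varepsilon_0=\min\{\varepsilon(\kappa_1),1/(4\nu)\},\qquad A=1+5\gamma^2/\varepsilon_0,\qquad A'=1+\max\{A,\ 7\kappa(2B+\kappa_1)\}.$$
Let $d^{\max}_\omega(g)=\sup_Kd_\omega(g,K)$. Like each tolerance, this function is $1$-Lipschitz in $g$.

The learner runs in *stages*, each with fresh data and parameters $(\eta,\delta)$. A stage starts from the uniform allocation, with no band cleared. In each round it obtains $\widehat G$ and $\rho_k$ from Lemma 4.1 and forms the concave functions
$$S_k(Q)=\inf_{\omega\in I_k}s_{\widehat G(\omega),\rho_k}\big((\widehat G,Q)\big),\qquad Q\in\mathcal A.$$
It then proceeds as follows.

1. **Coarse identification.** Permanently clear each band on which $d^{\max}_\omega(\widehat G(\omega))\ge A\rho_k$ throughout. If some bands remain uncleared, double their $z_k$ and end the round.

2. **Certification.** If some $Q$ has $\min_kS_k(Q)>\kappa$, return $(\widehat G,Q)$.

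3. **Redesign.** Otherwise, let $x$ minimize $\sum_kz_k(x_k)_+^2$ over the closure of the convex set
$$\mathcal X=\big\{x\in[-1,1]^{2r}:\text{ some }Q\text{ has }S_k(Q)\ge B-(B+\kappa_1)x_k\text{ for all }k\big\}.$$
Multiply each $z_k$ by $1+(x_k)_+$.

Step 3 finds the smallest weighted deficit in robustness, and increases the excitation in proportion to it.

The stage is abandoned if $\sum_kz_k$ exceeds $2$, if $\widehat G$ or $x$ does not exist, or if the number of rounds exceeds the bound in Lemma 4.3. The estimates have rational coefficients, so there are countably many histories of estimates and all choices can be made measurably.

### 4.3 Proof of upper bound for main result

We first analyze one stage on the event (4.1).

Suppose that band $k$ is cleared with radius $\rho_k^\circ$. For $\omega\in I_k$, let $g$ be any convex combination of $G(\omega)$ and the estimates from that round onward. Then $g$ is within $\rho_k^\circ$ of the estimate used for clearing. Hence $d^{\max}_\omega(g)\ge(A-1)\rho_k^\circ$. Lemma 3.2(b) gives
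$$\rho\,\ell(g)\le\varepsilon_0\qquad\text{for all }\rho\le\rho_k^\circ. \tag{4.2}$$
This supplies the smallness hypothesis in every use of Lemma 3.2 in this subsection. In particular, by part (a) and the homotopy argument, **any controller returned in Step 2 satisfies (1.2).**

**Lemma 4.2 (Cost).** If $8A'^2\eta^2\Gamma(G)\le1$, then $\mathcal X$ is nonempty whenever Step 3 is reached, and $\sum_kz_k$ never exceeds $2$.

*Proof.* Choose $K^*$ satisfying (1.2) whose band tolerances $d_k=\inf_{\omega\in I_k}d_\omega(G(\omega),K^*)$ obey $\sum_kd_k^{-2}\le2\Gamma(G)$. Call band $k$ *resolved* if $d_k\ge A'\rho_k$. We claim that, in each round, at least half of the increase in $\sum_kz_k$ goes to unresolved bands.

On a resolved band, $K^*$ has tolerance at least $(A'-1)\rho_k$ at $\widehat G(\omega)$. Such a band is cleared, which proves the claim for Step 1.

Now consider Step 3. The scores of $K^*$ at $G$ are positive. Apply Lemma 3.2(c) along the segment from $G$ to $\widehat G$, followed by the homotopy argument. This gives $K^*=(\widehat G,Q^*)$ with $S_k(Q^*)\ge-\kappa_1$ for all $k$. On resolved bands, Lemma 3.2(b) gives $S_k(Q^*)\ge2B+\kappa_1$.

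Thus $\mathcal X$ contains the vector $x^*$ equal to $-1$ on resolved bands and $+1$ elsewhere. First-order optimality of $x$ yields
$$\sum_kz_k(x_k)_+x_k^*\ \ge\ \sum_kz_k(x_k)_+^2\ \ge\ 0.$$
Since $z_k(x_k)_+$ is the increment of $z_k$, the claim follows.

Band $k$ is unresolved only while $z_k<(A'\eta/d_k)^2$, and one round at most doubles $z_k$. It therefore receives at most $2(A'\eta/d_k)^2$ while unresolved. Hence
$$\sum_kz_k\le1+4A'^2\eta^2\sum_kd_k^{-2}\le2.\qquad∎$$

**Lemma 4.3 (Rounds).** Even without a cap on its rounds, a stage lasts at most $C\log(2r)$ rounds.

*Proof.* Each $z_k$ stays in $[1/(2r),2]$. An uncleared band doubles in every round, so at most $1+\log_2(4r)$ rounds end in Step 1. Number the remaining rounds from $0$. Suppose that round $n$ is reached, where $1.1^n\ge2(4r)^{3/2}$. We show that Step 2 succeeds in this round, using an average of earlier controllers.

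Call band $k$ *quiet* in round $i<n$ if $x^i_k\le1/2$, and *loud* otherwise. Choose a point of $\mathcal X$ within $0.1$ of $x^i$ in each coordinate. Since $B\ge4\kappa_1$, it provides a controller $K^i$ whose round-$i$ scores are at least $-\kappa_1$ on all bands and at least $B/4$ on quiet bands.

By (4.1), $\|\widehat G^n-\widehat G^i\|\le\rho^i_k$ on $I_k$. Lemma 3.2(c) and the homotopy argument show that $K^i=(\widehat G^n,Q^i)$ for some $Q^i\in\mathcal A$, and that
$$s_{\widehat G^n(\omega),\rho_k^i}(K^i)\ge-\kappa_2\qquad(\omega\in I_k).$$
On a quiet band, $B/4>\kappa\nu^3$, so part (a) gives tolerance at least $\nu\rho_k^i$ at $\widehat G^i(\omega)$. The tolerance at $\widehat G^n(\omega)$ is then at least $(\nu-1)\rho^i_k$. By part (b), the displayed score is at least $+\kappa_2$ on such a band.

Fix $k$, $\omega\in I_k$ and $h\ne0$, and put $\beta_i=1.1^i\Lambda_{\widehat G^n(\omega),\rho^i_k}(h)$. In a quiet round, $\beta_{i+1}\le1.1\beta_i$. In a loud round the radius is multiplied by at most $\sqrt{2/3}$, so (3.2) gives $\beta_{i+1}\le0.9\beta_i$. Also $\rho^n_k\ge\rho^0_k/\sqrt{4r}$, so (3.2) gives $\beta_n\ge2\beta_0$. With $H$ formed at $\widehat G^n(\omega)$, we obtain
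$$\sum_{i<n}1.1^iH_{Q^i}(h)\ \ge\ \kappa_2\Big(\sum_{\rm quiet}\beta_i-\sum_{\rm loud}\beta_i\Big)\ \ge\ 10\kappa_2(\beta_n-\beta_0)\ \ge\ 5\kappa_2\beta_n.$$
Let $\bar Q$ be the average of the $Q^i$ with weights proportional to $1.1^i$. The map $Q\mapsto H_Q$ is affine, and $\sum_{i<n}1.1^i\le10\cdot1.1^n$. Hence in round $n$ we have $S_k(\bar Q)\ge\kappa_2/2>\kappa$ for every $k$. ∎

*Proof of Theorem 1.2.* Let $\eta_0=\max\{\sigma/\sqrt{\mathcal E},\,C_0\tau\}$. For $i=0,1,\dots$, run a stage with
$$\eta_i=2^{-i/2}\eta_0,\qquad\delta_i=\frac\delta{(i+1)(i+2)},$$
until a controller is returned or $\eta_i<C_0\tau$. With probability at least $1-\delta$, (4.1) holds in every stage. The learner is therefore $\delta$-sound.

Put $\eta_*=(8A'^2\Gamma(G))^{-1/2}$. Choose $c$ so that $\tau^2\Gamma(G)\le c$ implies $C_0\tau\le\eta_*/\sqrt2$. Let $i_*$ be the first index with $\eta_{i_*}\le\eta_*$. Then $\eta_{i_*}\ge C_0\tau$. By Lemmas 4.2 and 4.3, a controller is returned no later than stage $i_*$.

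If $i_*\ge1$, then $\eta_0=\sigma/\sqrt{\mathcal E}$ and $2^{i_*}\le2\eta_0^2/\eta_*^2\le Cm_*(G)$. By Lemma 4.1, stage $i$ uses at most $C2^i\log(r/\delta_i)$ experiments. Summing over $i\le i_*$ proves the bound on experiments. Lemma 4.3 gives the bound on batches. ∎

### 4.4 Proof of lower bound for main result

The first step is to certify a tolerance with boundedly many test plants.

**Lemma 4.4.** For every $\omega$, $g$ and $\rho>0$, there is a set of at most $C$ matrices within distance $\rho$ of $g$ with the following property. Every controller that passes at $g$ and at all of them has tolerance at least $\rho/(30pq)$ at $g$.

*Proof.* For each matrix unit $e_ie_l^*$, consider the plants $g+\zeta e_ie_l^*$ with $|\zeta|\le\rho$. Their subspaces $\mathcal P$ contain a common $(q-1)$-dimensional space and lie in a common $(q+1)$-dimensional space. Their orthogonal projectors thus lie on a two-sphere of diameter one. Choose a $(1/\gamma)$-net of these projectors, of size $O(\gamma^2)$. Take the corresponding plants, together with those given by $\zeta=\pm\rho/8$ and $\zeta=\pm j\rho/8$.

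Let $K$ pass at $g$ and at all chosen plants. If $\rho|Q_{li}|\ge1$, the loop is ill posed at $\zeta=1/Q_{li}$. Some nonzero $\xi\in\mathcal K$ then lies in that plant's subspace, and so lies within $\|\xi\|/\gamma$ of a subspace in the net. This contradicts (3.1). Hence $\rho|Q_{li}|<1$ for all $i,l$.

By (3.3), the matrices $D$ satisfying the norm constraint form a convex set. At the four extra points we have $D=\zeta(1-\zeta Q_{li})^{-1}e_ie_l^*$, and this coefficient is within $|\zeta|/7$ of $\zeta$. The convex hull of the four coefficients therefore contains the disc of radius $(\rho/8)(2^{-1/2}-1/7)>\rho/15$.

By convexity, every $D$ with $\|D\|\le\rho/(15pq)$ satisfies the constraint. Finally, $\|\Delta\|\le\rho/(30pq)$ implies $\|\Delta Q\|\le1/2$, and so $\|D\|\le2\|\Delta\|$. ∎

Next we record a change of measure. Consider the first $m$ experiments, using zero inputs after the learner stops. For another plant $G'$, let $\mu_i$ be the response of $(G'-G)/\sigma$ to the $i$th input over the observed window. Put $J=\sum_i\|\mu_i\|^2$.

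Under $\mathbb P_G$, the likelihood ratio is $\mathcal L=\exp(2\operatorname{Re}\sum_i\mu_i^*\mathsf n^{(i)}-J)$, where $\mathsf n^{(i)}$ is the noise in experiment $i$. By successive conditioning, $\mathcal L^{-1}e^{-2J}$ has mean one. Let $F$ be an event, determined by these experiments and the learner's randomness, on which $J\le J_0$. The Cauchy–Schwarz inequality gives
$$\mathbb P_G(F)\le\big(\mathbb E_G[1_F\mathcal L]\ \mathbb E_G[1_F\mathcal L^{-1}]\big)^{1/2}\le e^{J_0}\,\mathbb P_{G'}(F)^{1/2}. \tag{4.3}$$

*Proof of Theorem 1.3.* We may take $m>0$. Let $F_0$ be the event that the learner returns a controller satisfying (1.2) within $m$ experiments. For $\delta\le1/4$, we have $\mathbb P_G(F_0)\ge1/4$.

*Energy per band.* The FIR filter $\varphi_\omega(\theta)=r^{-1}\sum_{t<r}e^{j(\omega-\theta)t}$ satisfies
$$\varphi_\omega(\omega)=1,\qquad|\varphi_\omega(\theta)|\le\min\{1,\ \pi/(r|\theta-\omega|)\}.$$
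Hence the functions $w_k=\sup_{\omega\in I_k}|\varphi_\omega|^2$ satisfy $\sum_kw_k\le3+2\sum_{l\ge1}l^{-2}\le7$. With $\hat u_i$ the Fourier transform of the $i$th input, define
$$V_k=\sum_{i\le m}\int w_k(\theta)\|\hat u_i(\theta)\|^2\frac{d\theta}{2\pi},\qquad v_k=\mathbb E_GV_k+\frac{m\mathcal E}{2r},\qquad\rho_k^2=\frac{\sigma^2\log(1/\delta)}{64v_k}.$$
Parseval's identity gives $\sum_kv_k\le8m\mathcal E$.

*Robustness at one frequency.* Fix $\omega\in I_k$. Let $G(\omega)+\Delta$ be a test plant from Lemma 4.4 for the radius $\rho_k$. The plant $G'=G+\varphi_\omega\Delta$ lies in $\mathcal G(r,\tau)$ and has $J\le\rho_k^2V_k/\sigma^2$.

A controller that fails at this test plant violates (1.2) for $G'$. Soundness and (4.3) therefore give
$$\mathbb P_G\big(F_0,\ V_k\le16v_k,\ \text{the controller fails at this test plant}\big)\le\delta^{1/4}.$$
For $\delta\le c$, the sum over the test plants is at most $1/16$. Markov's inequality gives $\mathbb P_G(V_k>16v_k)\le1/16$. So, conditionally on $F_0$, the returned controller has tolerance at least $\rho_k/(30pq)$ at $\omega$ with probability at least $1/2$.

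*Averaging.* Set $\tilde\rho_k=\rho_k/(630pq\kappa^2)$. By Lemma 3.2(b), we have $\tilde\rho_k\ell(G(\omega))\le1/4$. Conditionally on $F_0$, the score $s_{G(\omega),\tilde\rho_k}$ of the returned controller is always positive, and it is at least $3\kappa$ with probability at least $1/2$.

On $F_0$, write the returned controller as $(G,Q)$. Lemma 3.2(b) gives the deterministic bound $\|Q\|_\infty\le\gamma\max_\omega\ell(G(\omega))$. Thus $\bar Q=\mathbb E_G[Q\mid F_0]$ exists in the separable Banach space $\mathcal A$.

By concavity, the single controller $(G,\bar Q)$ has score at least $3\kappa/2$ for every $k$ and every $\omega\in I_k$. By Lemma 3.2(a), it satisfies (1.2) and has tolerance at least $\tilde\rho_k$ throughout $I_k$. Therefore
$$\Gamma(G)\le\sum_k\tilde\rho_k^{-2}\le\frac{C\,m\,\mathcal E}{\sigma^2\log(1/\delta)}.\qquad∎$$

### 4.5 Proof of lower bound for fixed inputs

*Proof of Theorem 1.4.* Let $\phi_k$ have impulse response $(2/r)e^{j\theta_kt}$ on $r/2\le t<r$, and zero elsewhere. Then $|\phi_k(\omega)|\le C/(1+r|\omega-\theta_k|)$.

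For $G=a\phi_k$, the closed-loop map $(1+GQ)G$ has the same first $r$ coefficients as $G$. Testing it on the input $e^{j\theta_kt}$, $0\le t<r$, gives $\|T\|_\infty\ge a/\sqrt6$. Feasibility is an open condition, so there is a least amplitude $a(\gamma)>0$ that is infeasible at level $\gamma$. By modulation, it does not depend on $k$. It is nondecreasing in $\gamma$, and $a(3)\le8$.

Put $\epsilon=1/\lceil\sqrt r\rceil$. By telescoping, some $\gamma\in[2+\epsilon,3]$ has $a(\gamma)-a(\gamma-\epsilon)\le8\epsilon$. Choose $0\le a<a(\gamma-\epsilon)$ with $a(\gamma)-a\le9\epsilon$. Our plants are $G_k=a\phi_k$.

We first bound $\Gamma(G_k)$. Here $W=E=I$ and $\|T\|^2=1+|Z|^2$. Put $\beta=\sqrt{\gamma^2-1}$. Feasibility at level $\gamma-\epsilon$ provides $Q_1$ with $|Z|\le\beta-\epsilon$. The choice $Q=0$ gives $|Z|=|G_k|$. Define
$$\psi(\omega)=(C/\epsilon)\big(1+r-re^{j(\theta_k-\omega)}\big)^{-2/3},$$
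with $C$ large enough that $\epsilon|\psi|\ge|G_k|$. Then $\psi\in\mathcal A$ and $|\arg\psi|\le\pi/3$. Hence $1+\psi$ is invertible in $\mathcal A$, and $|1+\psi|\ge|\psi|+1/2$.

Since $Z$ is affine in $Q$, the choice $Q=Q_1\psi/(1+\psi)$ gives
$$|Z|\le\frac{(\beta-\epsilon)|\psi|+|G_k|}{|1+\psi|}\le\frac{\beta|\psi|}{|\psi|+1/2}.$$
The distance from a fixed unit vector of $\mathcal K$ to $\mathcal P_g$ is $1$-Lipschitz in $g$. So the tolerance is at least $(1+|Z|^2)^{-1/2}-1/\gamma\ge c/(1+|\psi|)$. It follows that
$$\Gamma(G_k)\le C\Big(r+\epsilon^{-2}\sum_{l\ge1}l^{-4/3}\Big)\le Cr.$$

Now fix the inputs. Since $\sum_k|\phi_k|^2\le C$, there is a $k$ for which the responses of $\phi_k$ to the first $m$ inputs have total energy at most $Cm\mathcal E/r$. Compare $G_k$ with the infeasible plant $G'=a(\gamma)\phi_k$. We have $J\le Cm\mathcal E/(\sigma^2r^2)$.

On $G'$, the learner returns a controller with probability at most $\delta$. Thus (4.3) gives $1/2\le e^J\sqrt\delta$. For $\delta\le1/16$, this forces $J\ge\frac14\log(1/\delta)$, which proves the theorem. ∎

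### 4.6 Real plants

Suppose that plants, inputs and noise are real, and that the weights are conjugate symmetric.

Theorem 1.2 holds as stated, with a real controller. Two real experiments simulate one complex experiment, and $\widehat G$ can be chosen real. The vector $x_+$ in Step 3 is unique, so the allocation stays symmetric under $\omega\mapsto-\omega$. By concavity, Step 2 also accepts the coefficientwise real part of any $Q$ that it accepts.

Theorem 1.3 holds after omitting from the sum defining $\Gamma$ the bands that come within $\pi/r$ of $0$ or $\pi$. There are at most six of these. In the other bands, $|\varphi_{-\omega}(\omega)|\le1/2$. Any $\Delta$ is then the value at $\omega$ of a real filter $\varphi_\omega\Delta'+\varphi_{-\omega}\overline{\Delta'}$ with $\|\Delta'\|\le2\|\Delta\|$. Using this alternative changes only constants. In the omitted bands, $(G,\bar Q)$ still passes, by convexity.

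## 5 Conclusion

For four-block $\mathcal H_\infty$ specifications with invertible weights, the cost of learning to control a given plant is $\sigma^2\Gamma(G)/\mathcal E$ experiments, up to logarithmic factors and terms. An iteration of convex robust synthesis and experiment redesign attains this cost without an initial model. Several questions remain.

**Singular specifications.** Our constants grow with $\gamma$. The theorems do not cover specifications that leave a disturbance channel unweighted, such as the mixed-sensitivity example in [18].

**Remaining gaps.** We have not optimized the dependence on $p$ and $q$, or determined for which plants the $\log r$ term is needed. For real plants, the bands adjacent to $0$ and $\pi$ call for a tolerance adapted to nearly real perturbations.

**Computation.** Steps 2 and 3 are convex programs over the Youla parameter. We have bounded how many are solved, but not the cost of solving them.

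## Appendix A. Proof of Lemma 4.1

We need the finite form of the theorem of [6]. We include Nazarov's argument [14].

**Lemma A.1.** For $a\in[0,\infty)^r$, there is $f:\mathbb Z_r\to\mathbb C$ with $\max|f|\le6\|a\|$ whose normalized Fourier coefficients satisfy $|\hat f(l)|\ge a_l$ for all $l$.

*Proof.* Assume $\|a\|=1$, and let $\chi_l$ be the characters of $\mathbb Z_r$. Choose signs so that $F=\sum_l\pm a_l\chi_l$ maximizes the mean of $\sqrt{1+|F|^2}$. Put $f_0=F/\sqrt{1+|F|^2}$, and let $F'$ result from flipping sign $l$.

The Hessian of $w\mapsto\sqrt{1+|w|^2}$ is at least $(1+|w|^2)^{-3/2}I$. Maximality, Taylor's theorem and Jensen's inequality give
$$0\ge-2a_l|\hat f_0(l)|+2a_l^2\operatorname{mean}\,(1+|F|^2+|F'|^2)^{-3/2}\ge-2a_l|\hat f_0(l)|+2a_l^2\,3^{-3/2}.$$
Take $f=6f_0$. ∎

**Inputs.** Let $\mathcal B=C_1\sigma^2\log(r/\delta)/\eta^2$, with $C_1$ chosen below. For a vector $z$, put
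$$\tilde z_l=\sum_kz_k(1+|k-l|)^{-3/2},$$
where distances are cyclic. Let $b$ be the increment of the allocation in the current request, with $b=z^0$ initially.

Treat even and odd $l$ separately. The frequencies $\theta_l$ of one parity form a shifted $r$-point Fourier grid. Lemma A.1 therefore gives a signal $u_t=r^{-1/2}\sum_l\alpha_le^{j\theta_lt}$ with
$$|\alpha_l|^2\ge\mathcal B\tilde b_l,\qquad\sum_l|\alpha_l|^2\le r\max_t|u_t|^2\le C\mathcal B\sum_kb_k.$$
Set $N=1+\lfloor2r\max_t|u_t|^2/\mathcal E\rfloor$. Apply $u/\sqrt N$ to each input channel in $N$ separate experiments. These inputs are admissible under either constraint. Over all requests, this takes at most $C(n+1+\mathcal B/\mathcal E)$ experiments.

**Estimates on the grid.** Sum the $N$ outputs, divide by $\sqrt N$, and take the unitary Fourier transform of the last $r$ samples on the shifted grid. With $G_r$ the length-$r$ truncation of $G$, this yields matrices
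$$Y_l=\alpha_lG_r(\theta_l)+\beta_l+\sigma\mathsf N_l.$$
The entries of $\mathsf N_l$ are standard complex Gaussians, independent of the past. The terms $\beta_l$ come from the tail of $G$, whose $\ell_2$ gain is at most $\tau$. Their squared norms, summed over all $l$ and all requests, are therefore at most $C\tau^2\mathcal B$.

For each $l$, sum over the requests so far to form
$$V_l=\sum|\alpha_l|^2,\qquad\bar Y_l=V_l^{-1}\sum\bar\alpha_lY_l.$$
Then $v:=\mathcal B/(2r)\le\mathcal B\tilde z_l\le V_l\le C\mathcal B$.

Let $X$ be an entry of $\sum\bar\alpha_l\mathsf N_l$. Average the martingales $\exp(2\operatorname{Re}(\bar\zeta X)-|\zeta|^2V_l)$ over a centered complex Gaussian $\zeta$ of variance $1/v$. This shows that
$$\frac v{v+V_l}\exp\Big(\frac{|X|^2}{v+V_l}\Big)$$
is a nonnegative martingale of mean one. By Ville's inequality and a union bound, with probability at least $1-\delta$ we have $|X|^2\le CV_l\log(r/\delta)$ for all entries, all $l$ and all requests. On this event,
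$$\|\bar Y_l-G_r(\theta_l)\|\le C\,\frac{\tau+\sigma\sqrt{\log(r/\delta)/\mathcal B}}{\sqrt{\tilde z_l}}\le\frac{c_1\eta}{\sqrt{\tilde z_l}}.$$
Here $c_1$ can be made as small as we wish by increasing $C_0$ and $C_1$.

**Interpolation.** Let $\widehat G$ be the first length-$r$ FIR filter with rational coefficients, in a fixed enumeration, that is within $2c_1\eta/\sqrt{\tilde z_l}$ of $\bar Y_l$ at every $\theta_l$. Such a filter exists on the event above.

Comparing coefficients shows that every length-$r$ FIR filter $F$ satisfies the de la Vallée Poussin formula
$$F(\omega)=\sum_{l=0}^{2r-1}F(\theta_l)\,\mathcal V(\omega-\theta_l),\qquad\mathcal V(\theta)=\frac1{2r^2}\sum_{s=0}^{r-1}e^{js\theta}\sum_{t=0}^{2r-2}e^{-jt\theta}.$$
For $\omega\in I_k$, we have $|\mathcal V(\omega-\theta_l)|\le C(1+|k-l|)^{-2}$. Also $\tilde z_l\ge z_k(1+|k-l|)^{-3/2}$. Taking $F=\widehat G-G_r$ gives
$$\|\widehat G(\omega)-G(\omega)\|\le\tau+\frac{Cc_1\eta}{\sqrt{z_k}}\sum_l(1+|k-l|)^{-5/4}.$$
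Since $z_k\le2$ and $\tau\le\eta/C_0$, the right side is at most $\eta/(2\sqrt{z_k})$ once $C_0$ and $C_1$ are large enough. This proves (4.1). ∎
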